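\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{problem}{Problem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathcal{C}}
\let\le\leqslant
\let\ge\geqslant

\begin{document}
\title{On divisible subdivisions in complete minors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Alon and Krivelevich proved in 2021 that, for every subcubic graph $H$ and every $q\ge2$, a large enough complete minor forces a subdivision of $H$ in which each edge is replaced by a path of length divisible by $q$. Let $f(H,q)$ be the least order of such a minor. If $H$ has $n$ vertices and $m$ edges, then $f(H,q)\ge m(q-1)+n$. Das, Dragani\'c and Steiner showed that $f(H,q)\le 7mq+8n+14q$ and asked whether the lower bound is exact. We prove that it is exact for every subcubic $H$ once $q$ exceeds an absolute constant. We also show that a complete minor of order $(1+o(1))q$ forces a cycle of length divisible by $q$. This is asymptotically best possible, and the previous bound was $(2+o(1))q$.
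\end{abstract}

\section{Introduction}

Graphs are finite and simple unless they are called multigraphs, and \emph{subcubic} means of maximum degree at most $3$. A \emph{weighted graph} has a weight in $\Z_q$ on each edge, and $w(F)$ is the total weight of a subgraph $F$. An unweighted graph is the case in which all weights equal $1$. A subdivision of $H$ is a \emph{zero subdivision} if each path replacing an edge of $H$ has weight $0$.

How large a complete minor forces a zero subdivision of a given subcubic graph $H$? Alon and Krivelevich \cite{AK} proved that there is a least integer $f(H,q)$ such that every unweighted graph with a $K_{f(H,q)}$-minor contains one. Their bound was superexponential. The order of magnitude is now known.

\begin{theorem}[Das, Dragani\'c and Steiner \cite{DDS}]
If $H$ is a subcubic graph with $n$ vertices and $m$ edges, then
\[m(q-1)+n\le f(H,q)\le 7mq+8n+14q.\]
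\end{theorem}

\begin{problem}[\cite{DDS}]\label{prob}
Is the lower bound $m(q-1)+n$ always exact?
\end{problem}

The problem has been open even when the host is a weighted complete graph. Let $s_q(H)$ be the least $N$ such that every weighted $K_N$ contains a zero subdivision of $H$. In \cite{Div} it is shown that $s_q(H)\le 2qm+O(n+q)$, that $2$ can be replaced by $3/2$ when $q$ is prime and $H$ is connected, and that $s_q(H)=m(q-1)+n$ when $q=2$ or $H$ is a tree. Our main result answers both forms of Problem~\ref{prob} for all large $q$.

\begin{theorem}\label{main}
There is an absolute constant $q_0$ with the following property. Let $q\ge q_0$ and let $H$ be a subcubic graph with $n$ vertices and $m$ edges. Then every weighted graph with a complete minor of order $m(q-1)+n$ contains a zero subdivision of $H$. In particular,
\[f(H,q)=s_q(H)=m(q-1)+n.\]
\end{theorem}

Alon and Krivelevich also studied the least $g(q)$ such that a $K_{g(q)}$-minor forces a cycle of length divisible by $q$. They proved $g(q)=O(q\log q)$, and M\'esz\'aros and Steiner \cite{MS} obtained a linear bound. A result of Diwan \cite{Di} gives $g(q)\le 2q+O(\log q)$, and Campbell, Gollin, Hendrey and Steiner \cite{CGHS} proved $g(q)\le 2q+2$ for odd $q$. These proofs pair up the branch sets and pass to a complete digraph, a reduction that cannot give a bound below $2q$. We remove the factor $2$.

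\begin{theorem}\label{cycle}
For every $\varepsilon>0$ and all sufficiently large $q$, every weighted graph with a complete minor of order at least $(1+\varepsilon)q$ contains a cycle of weight $0$. Hence $g(q)=(1+o(1))q$.
\end{theorem}

Table~\ref{tab} compares the bounds. We do not compute $q_0$, and Problem~\ref{prob} remains open for smaller $q$.

\begin{table}[ht]
\renewcommand{\arraystretch}{1.3}
\centering
\begin{tabular}{l|l|l}
\hline\hline
 & previous upper bound & this paper, $q$ large\\\hline
$f(H,q)$ & $7mq+8n+14q$ \cite{DDS} & $=m(q-1)+n$\\
$s_q(H)$ & $2qm+O(n+q)$ \cite{Div} & $=m(q-1)+n$\\
$g(q)$ & $2q+O(\log q)$ \cite{CGHS,Di} & $=(1+o(1))q$\\\hline\hline
\end{tabular}
\caption{Complete minors that force divisible subgraphs.}\label{tab}
\end{table}

Our starting point is the method of Bai, Li, Pan and Zhang \cite{BLPZ} for cycles of length $1$ modulo $3$. They call two vertices of a cycle \emph{mod-diagonal} if the two arcs between them have congruent lengths. Three attachment vertices on a cycle of nonzero residue include a pair that is not mod-diagonal, and disjoint cycles joined at such pairs produce a sumset of residues. We use this idea modulo $q$ with many cycles. Chains of two-way gadgets, and the passage to a subgroup when a chain stops growing, also appear in \cite{AK,DDS,MS}. There they cost several branch sets per residue. To reach one branch set per residue, we show that a counterexample has only boundedly many local weights. Ramsey's theorem then supplies gadgets with almost no waste, some of which use a branch set twice.

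Sections~\ref{pre} and~\ref{conn} contain the tools. Theorem~\ref{cycle} is proved in Section~\ref{sec:cycle}, and Section~\ref{sec:main} continues that argument to prove Theorem~\ref{main}. Lower bounds are given in Section~\ref{end}.

\section{Notations and preliminaries}\label{pre}

Let $G$ be a weighted graph with a $K_N$-minor. Fix a set $V$ of $N$ \emph{nodes}, disjoint trees $B_u\subseteq G$ for $u\in V$, and one edge $e_{uv}$ between $B_u$ and $B_v$ for each pair of nodes. The end of $e_{uv}$ in $B_u$ is the \emph{port} of $u$ towards $v$. For distinct nodes $a,b,c\ne u$, let $\mu_u(a,b,c)$ be the vertex of $B_u$ that lies on all three paths between the ports towards $a,b,c$.

A cyclic sequence of at least three distinct nodes determines a cycle of $G$, which crosses each tree from port to port. A sequence of distinct nodes determines a path once its ends in the first and last tree are chosen. We call these cycles and paths \emph{plain}. For $R\subseteq V$, let $\C(R)$ be the set of weights of plain cycles on at most six nodes of $R$, and let $\Gamma(R)$ be the subgroup of $\Z_q$ generated by $\C(R)$.

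\begin{lemma}\label{gen}
The weight of a plain cycle on $\ell$ nodes of $R$ is a signed sum of at most $2\ell$ elements of $\C(R)$.
\end{lemma}

\begin{proof}
Let $\ell\ge7$. Omitting $u_3$ from the cycle $u_1u_2\ldots u_\ell$ lowers its weight by the weight of the cycle $u_1u_2u_3u_4u_5$ minus that of the cycle $u_1u_2u_4u_5$. Apply induction.
\end{proof}

The \emph{difference} of two vertices on a cycle is the weight of one arc between them minus the weight of the other. It is defined up to sign, and it vanishes exactly for mod-diagonal pairs. The next lemma is the general form of the observation used in \cite{BLPZ}.

\begin{lemma}\label{diag}
For any three vertices on a cycle $C$, the differences of the three pairs, suitably signed, add up to $w(C)$.
\end{lemma}

\begin{proof}
If the three arcs have weights $a_1,a_2,a_3$, then the differences are $w(C)-2a_i$ for $i=1,2,3$.
\end{proof}

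We need a weak version of a lemma of Olson \cite{Ol}, and include the standard argument.

\begin{lemma}\label{grow}
Let $T$ generate a finite abelian group $\Gamma$, with $|T|\ge M$. Let $S\subseteq\Gamma$ and $s=\min\{|S|,|\Gamma\setminus S|\}\ge1$. Then some $d\in T$ satisfies $|(S+d)\setminus S|\ge\min\{s,M\}/18$.
\end{lemma}

\begin{proof}
The function $\lambda(x)=|(S+x)\setminus S|$ is even, subadditive and unchanged when $S$ is complemented. So assume $|S|=s$. Let $Y$ be the ball of radius $j=3\lceil2s/M\rceil$ about $0$ in the Cayley graph of $\pm T$. Either $Y=\Gamma$, or $Y$ contains $j/3$ disjoint balls of radius $1$ centred on a geodesic. In both cases $|Y|\ge2s$. Since $\sum_{x\in Y}|(S+x)\cap S|\le s^2$, some $x\in Y$ has $\lambda(x)\ge s/2$. Hence some $d\in T$ has $\lambda(d)\ge s/(2j)\ge\min\{s,M\}/18$.
\end{proof}

We use Ramsey's theorem and its product version \cite{GRS}, and the following two results. The second combines the lopsided local lemma \cite{ES} with \cite[Theorem 1]{LS}.

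\begin{lemma}[Fox and Sudakov \cite{FS}]\label{drc}
For every $\gamma>0$ there is $c>0$ such that every graph with $N$ vertices and at least $\gamma N^2$ edges contains every subcubic bipartite graph with at most $cN$ vertices.
\end{lemma}

\begin{lemma}[Lu and Sz\'ekely \cite{LS}]\label{lll}
Let $\varphi$ be a uniformly random bijection between two finite sets. Consider a family of events, each of which prescribes the images of some elements. Suppose that for each event, the events that involve one of its elements or one of its images have total probability at most $1/4$. Then with positive probability no event occurs.
\end{lemma}

\section{Connectors in complete minors}\label{conn}

In this section $H$ is a subcubic multigraph with $n$ vertices and $m\ge1$ edges. Loops are allowed and count twice towards the degree. A subdivided loop is a cycle.

A \emph{connector} on a set $W$ of nodes has two distinct \emph{terminals} $a,b\in W$. It is a family of paths with common ends $x\in B_a$ and $y\in B_b$, which use only the trees of $W$ and the edges between them, and which meet $B_a\cup B_b$ only in $x$ and $y$. One of the paths, the \emph{base}, is required to be plain. The \emph{shifts} are the weights of the paths minus the weight of the base. Connectors are \emph{disjoint} if their node sets are. Two disjoint connectors can be concatenated by joining a terminal of one to a terminal of the other, and their sets of shifts then add.

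Take a plain cycle on at most six nodes, two of its nodes $u,u'$, and two further nodes $a,a'$. There are two plain paths that begin with $e_{au}$, follow the cycle in one of the two directions, and end with $e_{u'a'}$. They form a connector on at most eight nodes, which we call a \emph{switch}. Its shifts are $0$ and $d$, where $d$ is its \emph{difference}. Either path may serve as the base. Let $T(R)=-T(R)$ be the set of differences of switches in $R$.

\begin{lemma}\label{switch}
If $|R|\ge9$, then every element of $\C(R)$ is a sum of three elements of $T(R)$, and $T(R)$ generates $\Gamma(R)$.
\end{lemma}

\begin{proof}
Given a plain cycle on at most six nodes, choose three of its nodes $u_i$ and three further nodes $a_i$. Apply Lemma~\ref{diag} to the vertices $\mu_{u_i}(u_i^-,u_i^+,a_i)$, where $u_i^-,u_i^+$ are the neighbours of $u_i$ on the cycle. This gives the first assertion. Conversely, joining the two terminals closes both paths of a switch into plain cycles, so $T(R)\subseteq\Gamma(R)$ by Lemma~\ref{gen}.
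\end{proof}

A \emph{tripod} $\theta=(u;a_1,a_2,a_3)$ consists of four nodes. Its \emph{centre} is $\mu_u(a_1,a_2,a_3)$ and its \emph{legs} are the $a_i$. For disjoint tripods $\theta,\theta'$, a \emph{$(\theta,\theta')$-path} is a plain path between their centres whose second and penultimate nodes are legs of $\theta$ and $\theta'$, respectively, and which uses no other leg. The nine such paths on four nodes are \emph{direct}. Let $x(\theta,\theta')$ be the weight of one of them.

\begin{lemma}\label{tripod}
Let $\theta,\theta',\theta''$ be disjoint tripods in $R$. Then\\
\indent $(1)$ $2x(\theta,\theta')$ and $x(\theta,\theta')+x(\theta',\theta'')+x(\theta'',\theta)$ are signed sums of $O(1)$ elements of $\C(R)$;\\
\indent $(2)$ if $P$ is a $(\theta,\theta')$-path on $\ell$ nodes of $R$, then $w(P)-x(\theta,\theta')$ is a signed sum of $O(\ell)$ elements of $\C(R)$.\\
The implied constants are absolute.
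\end{lemma}

\begin{proof}
Fix three direct paths with no leg in common. Any two of them form a plain cycle. By Lemma~\ref{gen}, their pairwise sums of weights are signed sums of $O(1)$ elements of $\C(R)$. Hence so are their doubles and their pairwise differences. Every $(\theta,\theta')$-path forms a plain cycle with one of these three paths, which gives (2) and the first part of (1). Finally, three direct paths using distinct legs form a plain cycle through the three centres.
\end{proof}

Suppose each vertex of $H$ has its own tripod and each edge has its own connector, all disjoint. To \emph{route} an edge, we join the terminals of its connector to legs of the tripods of its ends, using each leg at most once. The base extends to a plain path or cycle, and we may alter its weight by any shift.

\begin{lemma}\label{full}
If $R$ contains $8n$ nodes and, disjoint from these, $m$ disjoint connectors whose shifts include all of $\Gamma(R)$, then $G$ contains a zero subdivision of $H$.
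\end{lemma}

\begin{proof}
Form $2n$ tripods. The cyclic group $\Z_q/\Gamma(R)$ has at most one element of order $2$. By Lemma~\ref{tripod}(1), some $n$ of the tripods satisfy $x(\theta,\theta')\in\Gamma(R)$ for all pairs. Use them for the vertices of $H$ and route the edges. Each extended base has weight in $\Gamma(R)$, by Lemma~\ref{tripod}(2) or, for a loop, by Lemma~\ref{gen}. A suitable shift makes the weight $0$.
\end{proof}

The following linear bound is in the spirit of \cite{DDS}.

\begin{lemma}\label{linear}
If $|R|\ge16m|\Gamma(R)|+8n$, then $G$ contains a zero subdivision of $H$.
\end{lemma}

\begin{proof}
We use induction on $|\Gamma(R)|$. If $\Gamma(R)=\{0\}$, single edges serve as the connectors of Lemma~\ref{full}. Otherwise we build the connectors one at a time by concatenating switches, each of which enlarges the current set $S$ of shifts. The set $R'$ of unused nodes always has size at least $8m|\Gamma(R)|+8n$. If $S\ne\Gamma(R)$, then the stabilizer of $S$ is a proper subgroup of $\Gamma(R)$. If it contains $\Gamma(R')$, the induction hypothesis applies to $R'$. If not, Lemma~\ref{switch} gives a switch in $R'$ that enlarges $S$.
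\end{proof}

\section{Proof of Theorem \ref{cycle}}\label{sec:cycle}

We work in a setting that covers both theorems. Fix $0<\delta\le10^{-7}$. Consider a sequence of triples $(q,H,G)$ with $q\to\infty$ such that
\begin{itemize}
\item $H$ is a subcubic multigraph with $m\ge1$ edges and $n$ vertices, none isolated;
\item $G$ is weighted in $\Z_q$ and has a $K_N$-minor with $N\ge m(q-1)$;
\item $G$ contains no zero subdivision of $H$.
\end{itemize}
Then $n\le2m=o(N)$. We pass to subsequences freely. Constants, including those in $O(\cdot)$ and $\Omega(\cdot)$, may depend on $\delta$ and on the sequence, but not on the term of the sequence.

\begin{claim}\label{bounded}
There is $R_0\subseteq V$ with $|R_0|\ge(1-\frac67\delta-o(1))N$ such that $|T(R_0)|=O(1)$, and each element of $T(R_0)$ is the difference of $\Omega(N)$ disjoint switches in $R_0$.
\end{claim}

\begin{proof}
By Lemma~\ref{linear},
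\begin{equation}\label{index}
|\Gamma(R)|>q/64\quad\text{whenever }|R|\ge N/2.
\end{equation}
Starting from $V$, delete at most $\delta N/7$ nodes whenever this makes the group smaller. By \eqref{index} this happens at most five times. Let $R_1$ be the resulting set, and put $M=\lceil2000/\delta\rceil$.

Suppose that $|T(R')|\ge M$ for every $R'\subseteq R_1$ with $|R_1\setminus R'|\le\delta N/7$. Each such $T(R')$ generates $\Gamma(R_1)$. By Lemma~\ref{grow}, at most $2M+18q/M$ greedily chosen switches give a connector whose shifts are all of $\Gamma(R_1)$. Building $m$ of these uses at most $8m(2M+18q/M)\le\delta N/7$ nodes, and Lemma~\ref{full} gives a contradiction. So some such $R'$ has $|T(R')|<M$.

For each $d\in T(R')$ take a maximal family of disjoint switches in $R'$ with difference $\pm d$. Along a subsequence, each family has size $o(N)$ or $\Omega(N)$. Delete the nodes of the families of the first kind.
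\end{proof}

Write $\C=\C(R_0)$, $\Gamma=\Gamma(R_0)$ and $T(R_0)=\{d_1,\ldots,d_s\}$, with $s$ constant. Concatenating $L$ switches of each difference gives a connector whose shifts include all sums of at most $L$ of the $d_i$. If $L=o(q)$, then $R_0$ contains $m$ disjoint such connectors, on $o(N)$ nodes in total. They can be chosen to avoid any given $o(N)$ nodes.

By a diagonal argument, we may assume that for each $z\in\Z^s$ the sum $\sum z_id_i$ is either zero for all large $q$ or nonzero for all large $q$. The vectors of the first kind form a subgroup $\Lambda$. Put $\tilde\Gamma=\Z^s/\Lambda$. This group is independent of $q$. For large $q$ there is a natural surjection $\pi:\tilde\Gamma\to\Gamma$, and it is eventually injective on any fixed finite set.

\begin{claim}
The group $\tilde\Gamma$ has rank $1$.
\end{claim}

\begin{proof}
It is infinite by \eqref{index}. Suppose its rank is at least $2$. Then there is $c>0$ such that, for each fixed $r$ and large $q$, balls of radius $r$ in the Cayley graph of $\Gamma$ have at least $cr^2$ elements. Packing such balls along a geodesic shows that the diameter is at most $3q/(cr)$. So the diameter is $o(q)$, and the connectors above contradict Lemma~\ref{full}.
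\end{proof}

Let $\tau:\tilde\Gamma\to\Z$ be a surjective homomorphism. Its kernel is finite. Let $\Pi$ be the least positive value of $\tau$ on $\ker\pi$. Then $\tau$ induces a surjection $\Gamma\to\Z_\Pi$, so $\Pi$ divides $q$. By Lemma~\ref{switch}, each $d\in\C\cup(\C-\C)$ is the image of a unique element in the ball of radius $6$ in $\tilde\Gamma$. We write $\tau(d)$ for the value of $\tau$ at that element. Let $K$ be the maximum of $|\tau|$ on this ball.

A connector has \emph{capacity} $c\in\Z$ if it has shifts $\pi(\gamma_0),\ldots,\pi(\gamma_j)$ with $\gamma_0=0$, $\tau(\gamma_j)=c$ and $|\tau(\gamma_i-\gamma_{i-1})|\le K$ for all $i$. An \emph{absorber} is a connector whose shifts include $\pi(\gamma)$ for all $\gamma$ with $|\tau(\gamma)|\le K$. There are finitely many such $\gamma$, so the construction above gives $m$ disjoint absorbers of bounded size. The definitions imply the following.
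\begin{itemize}
\item[$(*)$] Concatenate an absorber with connectors whose positive capacities add up to $c^+$ and whose negative capacities add up to $-c^-$. Then the shifts include $\pi(\gamma)$ whenever $-c^-\le\tau(\gamma)\le c^+$. If $c^++c^-\ge\Pi$, they include all of $\Gamma$.
\end{itemize}

\begin{claim}\label{capacity}
For any family of disjoint connectors in $R_0$ with capacities $c_i=O(1)$, we have $\sum|c_i|<m\Pi+\delta N$.
\end{claim}

\begin{proof}
Suppose not. Set aside $m$ absorbers and $8n$ nodes, and discard the $o(N)$ connectors that meet them. The rest can be divided into $m$ groups, each with $\sum|c_i|\ge\Pi$. Now $(*)$ and Lemma~\ref{full} give a contradiction.
\end{proof}

We next describe the weights by boundedly many colours. A \emph{link} is a plain path $uv$ from $\mu_u(v,a,a')$ to $\mu_v(u,b,b')$, where all these nodes lie in $R_0$. Label the nodes so that $a\ne b'$ and $a'\ne b$. The link and the paths $uabv$ and $ua'b'v$, with a repeated node written once, are internally disjoint. Any two of them form a plain cycle on at most six nodes. So twice the weight of a link lies in $\C+\C-\C$. Halving in $\Z_q$ has at most two solutions, so links have $O(1)$ possible weights.

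Fix $r_1,r_2\in R_0$ and put $R=R_0\setminus\{r_1,r_2\}$. Later we delete $o(N)$ more nodes from $R$, and $|R|\ge(1-\delta)N$ holds throughout. For $u,v\in R$, let $\rho_u(v)$ be the weight of the path in $B_u$ from the port towards $v$ to $\mu_u(v,r_1,r_2)$. Let $B_u[a,b]$ be the path in $B_u$ between the ports towards $a$ and $b$. Define
\[
\xi(u,v)=w(e_{uv})+\rho_u(v)+\rho_v(u),\qquad
\eta_u(a,b)=w(B_u[a,b])-\rho_u(a)-\rho_u(b).
\]
The first is the weight of a link. Cutting $B_u[a,b]$ at $\mu_u(a,b,r_1)$ expresses the second as a signed sum of four link weights. So both take $O(1)$ values. The weight of a cycle is the sum of its $\xi$-terms and $\eta$-terms. The same holds for a path between ports, up to terms that depend only on its first and last edges.

For $j\ge4$, a \emph{$j$-block} is a pair $(U,W)$ of disjoint $j$-subsets of $R$ such that
\begin{itemize}
\item $\xi(u,v)$ has a constant value $\xi$ for $u\in U$ and $v\in W$;
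\item $\eta_u(a,b)$ has a constant value $\eta$ for $u\in U$ and $a,b\in W$;
\item $\eta_v(a,b)$ has a constant value $\eta'$ for $v\in W$ and $a,b\in U$.
\end{itemize}
Its \emph{value} is $d=2\xi+\eta+\eta'$. Its alternating $6$-cycles and $4$-cycles have weights $3d$ and $2d$, so $d\in\C-\C$. Blocks have two further properties.
\begin{itemize}
\item[(B1)] A $j$-block carries a connector of capacity $(j-3)\tau(d)$ whose base has five nodes. Indeed, with $U=\{u_1,\ldots,u_j\}$ and $W=\{v_1,\ldots,v_j\}$, take the paths $v_1u_1v_2u_2\ldots u_{i-1}v_iu_jv_j$ for $2\le i\le j-1$.
\item[(B2)] Let $(u;a_1,a_2,a_3)$ and $(v;b_1,b_2,b_3)$ be disjoint tripods with $u,b_i\in U$ and $v,a_i\in W$. Then all nine direct paths have the same weight $x$, and $2x=3d$. Indeed, let $y_i$ be the weight from the centre in $B_u$ to the port towards $a_i$, minus $\rho_u(a_i)$. Any two of the $y_i$ add up to $\eta$, so they have a common value $y$ with $2y=\eta$. Define $y'$ in $B_v$ in the same way. Then $x=y+y'+3\xi+\eta+\eta'$.
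\end{itemize}

Fix an integer $t$ that is large in terms of $\delta$, $K$ and the size of an absorber.

\begin{claim}\label{zero}
Only $o(N^{2t})$ of the $t$-blocks have $\tau(d)=0$.
\end{claim}

\begin{proof}
Otherwise, along a subsequence, $\Omega(N^8)$ of the $4$-blocks have $\tau(d)=0$. Choose $\lfloor|R|/4\rfloor$ disjoint tripods in $R$ at random. For some outcome, $\Omega(N^2)$ pairs of them lie in such a block as in (B2). We may assume that all these pairs have the same $x$. Since $2x=3d$ and $\tau(d)=0$, we have $Lx=0$ for $L=4|\ker\tau|$.

Replace every edge of $H$ by a path of length $L$. The result is a subcubic bipartite graph with $o(N)$ vertices. By Lemma~\ref{drc} it embeds in the graph formed by our pairs of tripods. Realize its edges by direct paths, using each leg at most once. This is a zero subdivision of $H$.
\end{proof}

Fix a linear order on $R$. A \emph{tile} is a set of $2t$ nodes on which the following hold.
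\begin{itemize}
\item The value of $\xi$ is constant.
\item The value of $\eta_u(a,b)$ is a constant $\eta^-$, $\eta^+$ or $\eta^0$, according as $a,b$ both precede $u$, both follow $u$, or lie on opposite sides of $u$.
\item The paths $B_u[a,b]$ and $B_u[a',b']$ are either disjoint for all $a<b<u<a'<b'$, or meet for all of them.
\end{itemize}
The lower and upper halves of a tile form a $t$-block of value $d=2\xi+\eta^-+\eta^+$.

\begin{claim}\label{tile}
A tile with $\tau(d)\ne0$ carries a connector whose base has at most five nodes, and whose capacity has the sign of $\tau(d)$ and absolute value at least $2t-5$.
\end{claim}

\begin{proof}
Name the nodes $1,\ldots,2t$ in order. The terminals will be $1$ and $2t$.

Suppose first that the paths in the last condition are disjoint. For $2\le j\le2t-3$, follow the sequence
\[1,\ 3,2,\ 4,3,\ 5,4,\ \ldots,\ j+1,j,\ 2t-1,\ 2t.\]
A node that occurs twice is crossed once between two earlier nodes and once between two later nodes. So we obtain a path of $G$, which is plain for $j=2$. Increasing $j$ by one adds $d$ to the weight. The capacity is $(2t-5)\tau(d)$.

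Suppose now that the paths meet. When two paths of a tree meet, their four ends can be re-paired, each pair taking one end of each path, without changing the total weight. Hence $\eta^-+\eta^+=2\eta^0$, and $d=2d'$ with $d'=\xi+\eta^0$. Comparing the cycles $1234$ and $123$ shows that $d'\in\C-\C$, so $\tau(d)=2\tau(d')$. The increasing paths that begin with $1,2$ and end with $2t-1,2t$ give capacity $(2t-4)\tau(d')$.
\end{proof}

By Ramsey's theorem there is a constant $r$ such that any $r$ nodes of $R$ contain a tile. Suppose a family of $o(N^{2t})$ $t$-blocks is forbidden. In any set of at least $\delta N$ nodes, almost every $r$-subset contains no forbidden block. Removing tiles greedily, we obtain the following.
\begin{itemize}
\item[$(**)$] Every subset of $R$ can be covered, apart from at most $\delta N$ nodes, by disjoint tiles whose blocks are not forbidden.
\end{itemize}

Forbid the blocks of Claim~\ref{zero}. By Claim~\ref{tile}, the tiles in $R$ give $\sum|c_i|\ge(1-\delta)(|R|-\delta N)\ge(1-3\delta)N$. Claim~\ref{capacity} now yields
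\begin{equation}\label{key}
(1-4\delta)N<m\Pi\le mq.
\end{equation}

If Theorem~\ref{cycle} failed for some $\varepsilon$, we would have a sequence as above in which $H$ is a single loop and $N\ge(1+\varepsilon)q$. For small enough $\delta$ this contradicts \eqref{key}. The lower bound on $g(q)$ is given in Section~\ref{end}. \qed

\section{Proof of Theorem \ref{main}}\label{sec:main}

An isolated vertex of $H$ can be placed in a tree of its own, so we may assume that $H$ has no isolated vertices and $m\ge1$. If the theorem is false, there is a sequence as in Section~\ref{sec:cycle} with $H$ simple and $N=m(q-1)+n$. We keep the notation of that section, with $\delta=10^{-7}$ and $\varepsilon=10^{-5}$.

By \eqref{key} we have $\Pi>q/2$, and so $\Pi=q$. Thus $\Gamma=\Z_q$, and $\tau$ induces an automorphism of $\Z_q$. Multiplying all weights by a unit does not affect zero subdivisions. We may therefore assume that
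\[\pi(\gamma)\equiv\tau(\gamma)\pmod q\quad\text{for all }\gamma\in\tilde\Gamma.\]

Measure distances on the circle $\mathbb R/q\Z$. Every element of $\C$ is within $K$ of $0$. By Lemma~\ref{tripod}, $x(\theta,\theta')$ is within $O(K)$ of either $0$ or $q/2$. In the first case we call $\theta$ and $\theta'$ \emph{alike}. On any family of disjoint tripods, this is an equivalence relation with at most two classes. A $(\theta,\theta')$-path on $\ell$ nodes has weight within $O(K\ell)$ of $0$ if the tripods are alike, and of $q/2$ otherwise. These implied constants are absolute.

Call a $t$-block \emph{bad} if $\tau(d)\le0$.

\begin{claim}\label{sign}
We may assume that there are only $o(N^{2t})$ bad blocks.
\end{claim}

\begin{proof}
Suppose that $\Omega(N^{2t})$ blocks have $\tau(d)>0$ and $\Omega(N^{2t})$ have $\tau(d)<0$. Choose $n$ disjoint alike tripods. For each edge of $H$, choose an absorber and one $t$-block of each sign, all disjoint, and route the edge through their concatenation. The extended base has weight within a constant of $0$, and this constant does not depend on $t$. By (B1) and $(*)$, all integers between $-(t-3)$ and $t-3$ are shifts. So we obtain a zero subdivision, a contradiction.

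Thus, along a subsequence, one sign occurs only $o(N^{2t})$ times. Negate $\tau$ and all weights if necessary, and apply Claim~\ref{zero}.
\end{proof}

From now on we forbid all bad blocks in $(**)$, so our tiles have positive capacity.

\begin{claim}\label{alike}
After deleting $o(N)$ nodes from $R$, any two disjoint tripods in $R$ are alike.
\end{claim}

\begin{proof}
Remove one tripod from $R$, and divide the tripods of $R$ into two classes according to whether they are alike with it. If one class does not contain $5n$ disjoint tripods, delete the nodes of a maximal disjoint family in that class, and we are done.

Otherwise there are $2n$ disjoint tripods, $n$ in each class. Take a bipartition of $H$ with at least $m/2$ crossing edges, and represent its two sides by tripods from the two classes. Set aside $m$ absorbers. By $(**)$ the remaining nodes contain tiles of total capacity at least $(1-4\delta)N$.

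Give each non-crossing edge an absorber and tiles of total capacity $q+O(1)$, but at least $q$. Give each crossing edge an absorber and tiles of total capacity $(\frac12+\delta)q+O(1)$, but at least $(\frac12+\delta)q$. The total demand is less than $0.8mq$, so it can be met. By $(*)$, each non-crossing edge can be routed with weight $0$. A crossing edge uses at most $q/t$ tiles, so its extended base has at most $5q/t+O(1)$ nodes. As $t$ is large, the weight of this base is within $\delta q$ of $q/2$. By $(*)$, some shift makes it $0$. This is a contradiction.
\end{proof}

By Claim~\ref{alike}, the weight $x$ in (B2) is within $O(K)$ of $0$. Since $2x=3d$, it follows that $\tau(d)$ is even for every block. So a $t$-block that is not bad has $\tau(d)\ge2$.

Given a vertex $c_u\in B_u$, we call the components of $B_u-c_u$ the \emph{arms} of $u$. Given $c_u$ and $c_v$, let $\alpha(u,v)$ be the weight of the plain path $uv$ from $c_u$ to $c_v$. The next claim says that $G$ is close to a complete graph with unit weights.

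\begin{claim}\label{uniform}
There are a set $X\subseteq V$ with $|X|\ge(1-2\varepsilon)N$ and vertices $c_u\in B_u$ for $u\in X$ such that, uniformly in $u\in X$,\\
\indent $(1)$ each arm of $u$ contains the ports towards only $o(N)$ nodes of $X$;\\
\indent $(2)$ $\alpha(u,v)=1$ for all but $o(N)$ nodes $v\in X$.
\end{claim}

\begin{proof}
We call the following two configurations \emph{rich}:
\begin{itemize}
\item a $t$-block with $\tau(d)\ge4$;
\item three disjoint sets $U,W,W'$ such that $(U,W)$ and $(U,W')$ are $t$-blocks that are not bad, and each $B_u$ with $u\in U$ has an edge separating its ports towards $W$ from its ports towards $W'$.
\end{itemize}
In the second configuration, the two connectors given by (B1) use disjoint parts of each $B_u$. We can order $U$ in two ways so that their bases use different nodes, and then concatenate them. Thus each rich configuration carries a connector of capacity at least $4(t-3)$, which is at least $1.3$ times its number of nodes.

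Take a maximal family of disjoint rich configurations in $R$, and let $R'$ be the set of uncovered nodes of $R$. If the family covers at least $\varepsilon N$ nodes, apply $(**)$ to $R'$. The total capacity is at least $(1-3\delta+0.3\varepsilon)N$, contrary to Claim~\ref{capacity}. Hence $|R'|\ge(1-\delta-\varepsilon)N$, and $R'$ contains no rich configuration.

For $\gamma>0$, call $u\in R'$ \emph{$\gamma$-split} if some edge of $B_u$ has, on each side, the ports towards at least $\gamma N$ nodes of $R'$. Suppose that $\gamma$ is fixed and at least $\gamma N$ nodes are $\gamma$-split. Fix such an edge for each of them, and name its two sides. Let $r$ be a large constant. By Jensen's inequality, there are $\Omega(N^{3r})$ triples $(U,W,W')$ of disjoint $r$-subsets of $R'$ in which every $u\in U$ is $\gamma$-split, with its ports towards $W$ on the first side and its ports towards $W'$ on the second. By Claim~\ref{sign}, some such triple contains no bad block. The product Ramsey theorem then gives a rich configuration, a contradiction.

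So there is $\gamma=o(1)$ for which only $o(N)$ nodes are $\gamma$-split. For any other $u\in R'$, direct each edge of $B_u$ towards the side that holds the ports towards at least $\gamma N$ nodes of $R'$. Let $c_u$ be a sink. Then (1) holds for these nodes.

For two such nodes, the path defining $\alpha(u,v)$ is a link, so $\alpha$ takes $O(1)$ values. Suppose that a value $\alpha$ is taken on $\Omega(N^2)$ pairs. Then there are $\Omega(N^{2r})$ pairs $(U,W)$ of disjoint $r$-sets on which it is constant. In all but $o(N^{2r})$ of them, there is no bad block, and no arm of a node on one side contains the ports towards two nodes of the other side. Inside such a pair choose a $t$-block. Its alternating cycles pass through the vertices $c_u$, so $d=2\alpha$, and $x=3\alpha$ in (B2). The block is neither bad nor rich, so $d=2$. Then $2x=6$, and $x=3$ because $x$ is within $O(K)$ of $0$. Therefore $\alpha=x-d=1$.

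Thus $\alpha(u,v)=1$ for all but $o(N^2)$ pairs. Deleting $o(N)$ further nodes gives (2).
\end{proof}

Put $Z=V\setminus X$, so that $|Z|\le2\varepsilon N$. Since no node can be wasted, the nodes of $Z$ must on average do at least the work of one node of $X$ each.

For $z\in Z$ and distinct $a,b\in X$, let $\sigma_z(a,b)\in\{1,\ldots,q\}$ represent the weight of the plain path $azb$ from $c_a$ to $c_b$. Go through $Z$ and assign to each $z$ two or three previously unassigned nodes of $X$, as follows. If some unassigned pair has $\sigma_z(a,b)\ge2$, assign this pair and write $\sigma(z)$ for the value. Otherwise assign any three unassigned nodes $a_1,a_2,a_3$. In that case the three paths from $\mu_z(a_1,a_2,a_3)$ to the vertices $c_{a_i}$ have pairwise sums of weights equal to $1$. So $q$ is odd and each of them has weight $(q+1)/2$. Call $z$ \emph{weak} if it has a pair and $\sigma(z)\le q/2$, and \emph{strong} otherwise.

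We now design a subdivision $H'$ of $H$, whose vertices we call \emph{positions}. Start with $q-1$ inner positions on each edge, which gives $N$ positions in all. These positions are \emph{ordinary}, meaning that they are to receive nodes of $X$. We \emph{use} a node $z\in Z$ in one of two ways.
\begin{itemize}
\item If $z$ has a pair, choose a path of $H'$ that replaces an edge of $H$, and shorten it by $\sigma(z)-1$ ordinary inner positions. Then insert a position for $z$ between two consecutive ordinary positions, and give these two the assigned nodes.
\item If $z$ has a triple, put $z$ at a branch position. Shorten each path at that position to $(q-1)/2$ inner positions, and give the neighbouring positions distinct nodes of the triple.
\end{itemize}
If every edge between ordinary positions receives weight $1$, then every path has weight $0$ in $\Z_q$. The \emph{saving} of $z$ is the decrease in the number of ordinary positions. It is at least $1$, and at least $q/3$ when $z$ is strong. A position that has been given a node is \emph{prescribed}, and the other positions are \emph{free}.

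\begin{claim}\label{design}
Nodes of $Z$ can be used so that the total saving is at least $|Z|$, and positions prescribed for different nodes of $Z$ are at distance at least $3$.
\end{claim}

\begin{proof}
Let $k$ be the smaller of $\lceil3|Z|/q\rceil$ and the number of strong nodes. The graph $H$ has an induced matching of size $\lceil m/13\rceil\ge k$. Use $k$ strong nodes on $k$ edges of this matching, putting a node with a triple at one end of its edge. The distance condition holds because the matching is induced. If $k=\lceil3|Z|/q\rceil$, we are done.

Otherwise all strong nodes are used, and $k<3|Z|/q\le12\varepsilon m$. So at least $m/2$ edges of $H$ are disjoint from the chosen $k$ edges. On each of these in turn, use weak nodes until the saving on that edge reaches $q/100$ or no weak node is left. Such an edge receives at most $q/100+1$ weak nodes and keeps at least $0.48q$ ordinary inner positions, so the distance condition can be maintained. In the end, either every node of $Z$ is used or the saving is at least $mq/200\ge|Z|$.
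\end{proof}

By Claim~\ref{design}, $H'$ has at most $N-|Z|=|X|$ ordinary positions. Add isolated free positions until equality holds. Let $\varphi$ be a uniformly random bijection from the free positions to the nodes of $X$ not yet placed. There are at least $N/2$ such nodes. We impose two kinds of \emph{constraints}.
\begin{itemize}
\item For an edge of $H'$ between ordinary positions, the two nodes satisfy $\alpha=1$.
\item For a path of length two in $H'$ whose middle position is ordinary, the ports of the middle node towards the two end nodes do not lie in a common arm.
\end{itemize}
Each position lies in at most $12$ constraints, and by Claim~\ref{design} each constraint has a free end. By Claim~\ref{uniform}, once the other positions of a constraint are filled, only $o(N)$ choices for a free end violate it.

Take one event for each constraint and each violating assignment of its free positions. The events involving a given position have total probability $o(1)$.

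Now fix an unplaced node $v\in X$. There are $O(N)$ constraints all of whose positions are free. Each of them is violated by an assignment involving $v$ with probability $o(1/N)$. At most $12\cdot4|Z|\le96\varepsilon N$ constraints contain a prescribed position, and each of these receives $v$ with probability at most $4/N$. So the events involving $v$ have total probability at most $384\varepsilon+o(1)$.

Each event involves at most three positions and three nodes. Hence Lemma~\ref{lll} gives a bijection that satisfies all constraints. Represent an ordinary position with node $u$ by the vertex $c_u$. Represent a branch position holding $z\in Z$ by $\mu_z(a_1,a_2,a_3)$, and cross an inner position holding $z$ from port to port. Each node occupies at most one position, so the second kind of constraint ensures that we obtain a subdivision of $H$ in $G$. The first kind ensures that it is a zero subdivision. This contradiction proves the first assertion of Theorem~\ref{main}, and the second follows from the lower bound below. \qed

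\section{Extremal graphs and concluding remarks}\label{end}

In an unweighted graph, a zero subdivision of $H$ has at least $q-1$ inner vertices on each edge, and hence at least $m(q-1)+n$ vertices. So the complete graph on $m(q-1)+n-1$ vertices, with all weights equal to $1$, shows that Theorem~\ref{main} is sharp for both $f(H,q)$ and $s_q(H)$. Similarly, $K_{q-1}$ shows that $g(q)\ge q$.

Theorem~\ref{main} does not extend to a loop, for which the formula would give $q$. Diwan \cite{Di} observed that some weighted complete graphs of order $q+1$, with weights on vertices as well as edges, have no zero cycle. For odd $q$, edge weights suffice. Choose two vertices $a,b$ of $K_{q+1}$. Give $ab$ weight $0$, the other edges at $a$ and $b$ weight $(q+1)/2$, and all remaining edges weight $1$. The weight of a cycle is its number of vertices outside $\{a,b\}$, which lies between $1$ and $q-1$. Subdividing the edges to realize these weights gives $g(q)\ge q+2$ for odd $q$.

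Two questions remain. Does $f(H,q)=m(q-1)+n$ hold for every $q\ge2$? Is $g(q)\le q+2$ for every $q$?

\end{document}
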